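\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\ex}{\mathrm{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Analysis of a slow-fast system near a contact point of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth slow-fast systems with one fast variable near a point where normal hyperbolicity is lost, assuming only that the slow drift is transverse to the slow manifold. This covers the cusp, every $A_k$ singularity, and contact points of infinite order. In suitable smooth coordinates the transition map is exactly an exponential contraction in the fast direction. We find, for each contact order, the optimal uniform rate at which the map and its contraction exponent approach their singular limits. When the order is finite, we also show that they become smooth after finitely many blow-ups of the parameters, once logarithms are admitted as variables. This extends, sharpens and in two respects corrects a theorem of Jard\'on-Kojakhmetov, Broer and Roussarie on the cusp.
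\end{abstract}

\tableofcontents

\section{Introduction}

We consider \emph{slow-fast systems} (SFS) with a single fast variable,
\begin{equation}\label{sfs}
 x'=\ve f(x,z,\ve),\qquad z'=g(x,z,\ve),
\end{equation}
where $x=(a,b)\in\R\times\R^d$ with $d\ge0$, $z\in\R$, and $\ve>0$ is small. The functions $f$ and $g$ are smooth, which always means $\C^\infty$. We write $X_\ve$ for the vector field \eqref{sfs} and $f^a$ for the $a$-component of $f$.

The limit $\ve\to0$ leads to two problems. In the fast time one finds the \emph{layer equation} $x'=0$, $z'=g(x,z,0)$. In the slow time one finds the \emph{constrained differential equation} (CDE) $\dot x=f(x,z,0)$, which lives on the slow manifold
\[
 S=\{(x,z)\mid g(x,z,0)=0\}.
\]
A point of $S$ is \emph{attracting} if $\partial_zg<0$ there. Near such points the flow is described by Fenichel's theory \cite{Fen}. Our subject is the passage near points where that theory does not apply.

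\begin{definition}
A point $(x_0,z_0)\in S$ is a \emph{contact point} if $\partial_zg(x_0,z_0,0)=0$. Its \emph{order} $k\in\{2,3,\dots,\infty\}$ is the order of vanishing of $g(x_0,\cdot,0)$ at $z_0$.
\end{definition}

We work near the origin under the hypothesis
\begin{equation}\tag{H}\label{H}
 g(0)=0,\qquad \partial_xg(0)\cdot f(0)<0 .
\end{equation}
The sign is a normalization, since it changes under $z\mapsto-z$. The main examples are the $A_k$ slow-fast systems
\begin{equation}\label{Ak}
 a'=\ve(1+f_1),\qquad b'=\ve f_2,\qquad
 z'=-\Big(z^k+\sum_{j=1}^{k-2}b_jz^j+a+\ve f_3\Big),
\end{equation}
where the $f_i$ are smooth and $f_1(0)=0$. The \emph{principal part} of \eqref{Ak} is the system with all $f_i=0$. The cases $k=2,3,4,5$ are the fold, the cusp, the swallowtail and the butterfly.

\subsection{Motivation}

The passage through a fold is classical \cite{MR,KS,SW}. For planar systems, De Maesschalck, Dumortier and Roussarie \cite{DDR,DDRbook} treat contact points of any finite order and relate the contraction to the slow divergence integral. The cusp with two slow variables was desingularized by Broer, Kaper and Krupa \cite{BKK}. The Abel equation given by its principal part was analyzed by Il'in and Suleimanov \cite{IS}.

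The result closest to ours is Theorem 3.1 of Jard\'on-Kojakhmetov, Broer and Roussarie \cite{JBR}. It states that for $k=3$, in coordinates of any finite class $\C^\ell$, the transition past the cusp is
\begin{equation}\label{old}
 (B,Z)\mapsto\Big(B+h,\ \phi(B,\ve)+Z\exp\Big(-\frac{A(B,\ve)+\Psi(B,Z,\ve)}{\ve}\Big)\Big).
\end{equation}
Here $h$ is flat at the origin and $-A(B,0)$ is the slow divergence integral. The functions $\phi$ and $\Psi$ vanish at $\ve=0$ and are differentiable with respect to certain monomials in three regions of the $(B,\ve)$-plane. One declared purpose of \cite{JBR} is to prepare the case of general $k$, which is taken up in \cite{Jthesis}. Both works start from a formal reduction of \eqref{Ak} to its principal part \cite{Jnf}.

For general $k$, orbits with nearby initial values may jump several times, land on contact points, or graze them, and the other slow variables drift during these events. We look for a description of the transition that is uniform across all these cases, with the best possible error term.

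\subsection{Statement}

Let $\gamma$ be a singular orbit, that is, a limit of orbits as $\ve\to0$, which approaches the origin along the attracting part of $S$. Let $\Pi:\Sigma^-\to\Sigma^+$ be the transition between sections at its two ends. Put
\begin{equation}\label{alpha}
 \alpha_k=\frac{k}{2k-1}\quad(k\text{ even}),\qquad
 \alpha_k=\frac{k-1}{2k-3}\quad(k\text{ odd}),\qquad
 \alpha_\infty=\frac12 .
\end{equation}

\paragraph{Transition along contact points \textmd{(see Theorem \ref{main})}.}
\emph{Assume \eqref{H}, and let the contact points of $\gamma$ have order at most $k\le\infty$. In coordinates on $\Sigma^\pm$ that are smooth up to $\ve=0$,
\[
 \Pi(B,Z)=\Big(G(B,\ve),\ \phi(B,\ve)+Z\exp\Big(-\frac{A(B,\ve)}{\ve}\Big)\Big),
\]
with $\phi\equiv0$ if $\gamma$ ends on $S$. The functions $G,\phi,A$ are within $O(\ve^{\alpha_k})$ of their singular limits, uniformly in $B$, and the exponent $\alpha_k$ is optimal. The limit of $-A$ is the slow divergence integral. If $k<\infty$, then $G$, $\phi$ and $\ve\ln|\det D\Pi|$ become smooth after finitely many blow-ups of $(B,\ve)$, with one logarithmic variable for each blow-up.}

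\medskip
No genericity of the unfolding is required. Already for the cusp this says more than \eqref{old}: the shift and the dependence of the exponent on $Z$ disappear, the coordinates are $\C^\infty$, and the error is uniformly $O(\ve^{2/3})$. Theorem \ref{cusp} lists the monomials for the cusp.

Two assertions of \cite[Theorem 3.1]{JBR} are absent from our statement because they fail in general. The map $G$ cannot always be reduced to $B+h$, and the folded side of the cusp needs a further monomial. The formal reduction to the principal part also has an obstruction, and we do not use it. Examples are given in Section \ref{sec:opt}.

\subsection{Idea of the proof}

The proof has three steps.
\begin{enumerate}
\item We take the fast variable as time. After a smooth change of coordinates, \eqref{sfs} becomes $\dot u=\ve/u+p$, $\dot y=uq$, with $p$ and $q$ smooth. This is the logarithmic barrier approximation \cite{FM} of a sweeping process \cite{Mo}. The singular term is monotone, so the standard energy estimate for such problems gives bounds that are uniform in $\ve$, whatever the contact order. For another link between slow-fast limits and processes of this kind, see \cite{KM}.
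\item At a contact point of finite order we blow up $\ve$ together with the Taylor coefficients of $p$. The rescaled system has the same form and simpler contact points, which permits an induction. Recursive blow-up is a familiar tool for planar families \cite{Pa,DDR}.
\item The uniform bounds show that $G$ is invertible. We use its inverse to absorb all flat errors into the coordinates, and we read off $A$ from the divergence, as in \cite{JBR}.
\end{enumerate}

Section \ref{sec:pre} contains the normal form and the uniform estimates. In Section \ref{sec:des} we state and prove the main results. The transition near the saddles created by the blow-up is computed in the appendix.

\section{Preliminaries of slow-fast systems}\label{sec:pre}

All estimates are uniform on the compact sets under consideration. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Transition of a regular slow-fast system}

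\begin{definition}
A function that is smooth for $\ve>0$ is \emph{tame} if it and each of its partial derivatives are $O(\ve^{-N})$, with $N$ depending on the derivative. It is \emph{flat} if they are all $O(\ve^\infty)$, that is, $O(\ve^N)$ for every $N$.
\end{definition}

Tameness is a uniform version of the admissibility used in \cite{JBR}. A flat function extends smoothly by zero to $\ve=0$. A tame function that is $O(\ve^\infty)$ is flat on any slightly smaller domain. This follows from the inequality
\begin{equation}\label{interp}
 |\partial F|\le 2h^{-1}\sup|F|+h\sup|\partial^2F|
\end{equation}
on segments of length $h$, where $h$ is a large power of $\ve$.

\begin{lemma}\label{tame}
Consider solutions of $\dot W=\mathcal F(t,W,\omega,\ve)$ on a bounded time interval. Suppose that along them $\mathcal F$ and each of its partial derivatives are bounded by a power of $1/\ve$. Suppose also that $\langle\partial_W\mathcal F\,\xi,\xi\rangle\le l(t)|\xi|^2$, where $l\ge0$ and $\int l\,dt\le C$. Then, in forward time, the solutions are tame functions of time, initial data and parameters.
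\end{lemma}

\begin{proof}
The forward propagator of the variational equation is uniformly bounded. Each higher derivative solves the same linear equation, with a forcing term that is polynomial in lower derivatives and in derivatives of $\mathcal F$. The claim follows by induction.
\end{proof}

By a \emph{regular arc} we mean a compact orbit segment of the CDE, of positive length, made of attracting points at which $f\ne0$. The next result is a classical consequence of normal hyperbolicity. We include a proof because we need its $\C^\infty$ form.

\begin{proposition}\label{reg}
Consider a path that starts at a point $m_0$, follows the layer equation to an attracting point (possibly $m_0$ itself), and then follows a regular arc to a section $\Sigma$ transverse to that arc. For $m$ near $m_0$, let $R(m,\ve)$ be the point where the orbit of $m$ reaches $\Sigma$.
\begin{enumerate}
\item $R$ is smooth up to $\ve=0$, also in any additional parameters, and $R(m,0)$ is the end of the corresponding path from $m$.
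\item If $\Sigma$ is a level set of $a$, there is a smooth function $\zeta^+(b,\ve)$ such that $z-\zeta^+(b,\ve)$, evaluated at $R$, is flat.
\item Suppose that $m_0\in S$, that $f^a(m_0)\neq0$, and that $m=(b,z)$ varies in the level set of $a$ through $m_0$. Then there are smooth functions $\zeta(b,\ve)$ and $\beta(b,z,\ve)=b+O(\ve)$ such that
\[
 R(b,z,\ve)-R(\beta,\zeta(\beta,\ve),\ve)\quad\text{is flat}.
\]
They satisfy $(b,\zeta(b,0))\in S$ and $\beta(b,\zeta(b,\ve),\ve)=b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parameters can be treated as slow variables. By flowing for a finite time and subdividing the arc, we reduce to a small neighborhood of an attracting point. There we use one slow coordinate, say $a$, as time, starting from $a=0$.

Since $\partial_zg\ne0$, there is a formally invariant graph $z=\sum\ve^n\zeta_n(a,b)$. By Borel's lemma it is the Taylor series of a smooth function $\zeta$. With $w=z-\zeta$ the system reads
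\[
 \dot b=Q(a,b,w,\ve),\qquad \ve\dot w=-hw+\text{flat},
\]
where $h>0$ is smooth. Hence $|w|\le C\exp(-ca/\ve)+O(\ve^\infty)$. Lemma \ref{tame} applies with $l=C(1+|w|/\ve)$, so $w$ is flat when $a$ is bounded away from $0$. This gives item 2.

Next we solve formally
\[
 \partial_a\beta+\partial_b\beta\,Q-\ve^{-1}hw\,\partial_w\beta=Q(a,\beta,0,\ve),
 \qquad \beta=b+\sum_{n\ge1}\ve^n\beta_n(a,b,w),\qquad \beta_n|_{w=0}=0 .
\]
At order $\ve^{n-1}$ this prescribes $w\partial_w\beta_n$ in terms of earlier coefficients. The prescribed function vanishes at $w=0$, so $\beta_n$ exists and is smooth. Realize the series by a smooth function $\beta$ that equals $b$ on $w=0$. Along solutions we then have $\dot\beta=Q(a,\beta,0,\ve)+\text{flat}$.

For $a$ bounded away from $0$, it follows that $b$ differs by a flat function from the solution of the smooth equation $\dot b=Q(a,b,0,\ve)$ with initial value $\beta|_{a=0}$. The implicit function theorem, applied to the arrival time at $\Sigma$, gives items 1 and 3.
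\end{proof}

\subsection{A smooth normal form}

\begin{proposition}\label{nf}
Assume \eqref{H}. On a neighborhood $\U$ of the origin there are coordinates $(t,u,y)\in\R\times\R\times\R^d$, depending smoothly on $\ve$, such that $t=-z$, the function $\kappa=-g/u$ is smooth and positive, and
\[
 \frac{1}{-g}X_\ve=\frac{\partial}{\partial t}+\Big(\frac{\ve}{u}+p\Big)\frac{\partial}{\partial u}+u\,q\,\frac{\partial}{\partial y}.
\]
The functions $p,q$ are smooth, and $p=\partial_zg/\kappa$ on $\{u=0\}$.
\end{proposition}

\begin{proof}
For fixed $(z,\ve)$, the field $f\,\partial_x$ is transverse to $\{g=0\}$. Choose flow-box coordinates $(\vartheta,y)$, smooth in $(z,\ve)$, in which this field is $\partial_\vartheta$ and $\{g=0\}=\{\vartheta=0\}$. Then $-g/\vartheta$ is smooth and positive. Therefore
\[
 \tfrac12u^2=\int_0^\vartheta(-g)\,d\vartheta,\qquad \operatorname{sign}u=\operatorname{sign}\vartheta,
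\]
defines a smooth coordinate $u$, and $f\,\partial_x=\kappa\,\partial_u$.

In these coordinates the original field $-\partial_z$ becomes $\partial_t+p\,\partial_u+q_1\partial_y$, with $p=-\partial_zu$. Finally we change $y$ by the flow of $\dot y=q_1(t,0,y,\ve)$. This leaves $\partial_u$ unchanged and makes $q_1$ vanish on $u=0$.
\end{proof}

We regard the $\ve$ inside $p$ and $q$ as part of an independent parameter $\omega$. So we study smooth families
\begin{equation}\label{N}
 \dot u=\lambda+p(t,u,y,\omega),\qquad \dot y=u\,q(t,u,y,\omega),\qquad u\lambda=\ve,\qquad u,\lambda\ge0,
\end{equation}
where the dot now stands for $d/dt$. We write $W=(u,y)$, and we cut off $p$ and $q$ outside the compact set of interest. The system $\dot u=p$, $\dot y=uq$, without constraint, is called the \emph{fast system}. Its orbits are the fast fibers.

\subsection{Singular orbits and the slow divergence integral}

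\begin{definition}
A \emph{singular orbit} is a solution of \eqref{N} with $\ve=0$. Here $W$ is Lipschitz, $\lambda$ is bounded and measurable, and the equations hold almost everywhere.
\end{definition}

In the original coordinates a singular orbit lies in $\{g\le0\}$ and satisfies $\dot x=\nu f$, where $\nu=\lambda/\kappa\geq0$ vanishes off $S$. So it follows the layer equation off $S$ and the CDE on $S$, and $\nu\,dt$ is the slow time. Almost everywhere on $\{u=0\}$ we have $\dot u=0$ and $\lambda=-p$. The \emph{slow divergence integral} is therefore
\[
 I=\int\partial_zg\;\nu\,dt=-\int\lambda^2\,dt .
\]

\begin{lemma}\label{lip}
System \eqref{N} has a unique forward solution for each initial value with $u>0$, and also for $u=0$ if $\ve=0$. On a bounded interval $[t_0,t_1]$, any two solutions satisfy
\begin{equation}\label{lipest}
 |W_1(t)-W_2(t)|\le C\big(|W_1(t_0)-W_2(t_0)|+|\omega_1-\omega_2|+|\sqrt{\ve_1}-\sqrt{\ve_2}|\big).
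\end{equation}
Solutions with $u(t_0)\ge c\,\ve>0$ are tame.
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means,
\[
 (u_1-u_2)(\lambda_1-\lambda_2)=\ve_1+\ve_2-u_1\lambda_2-u_2\lambda_1\le(\sqrt{\ve_1}-\sqrt{\ve_2})^2 .
\]
The other terms of \eqref{N} are Lipschitz. Gronwall's inequality for $|W_1-W_2|^2$ gives \eqref{lipest} and uniqueness.

For $\ve>0$ we have $u\ge\min(u(t_0),\ve/C)$, where $C>\sup|p|$. This gives existence. Since $\partial_u(\ve/u)\le0$, Lemma \ref{tame} gives tameness.

For $\ve=0$, take the solutions with parameter $\ve>0$ and initial value $(u(t_0)+\ve,y(t_0))$. Their multipliers $\lambda$ are bounded, and by \eqref{lipest} the solutions converge uniformly as $\ve\to0$. The limit, together with a weak-$*$ limit of the multipliers, is a singular orbit.
\end{proof}

A contact point of \eqref{N} is a point where $u=p=0$. Place it at the origin, with $\omega=0$. It has finite order $k$ when
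\begin{equation}\label{c0}
 p(t,0,0,0)=c_0t^{k-1}+O(t^k),\qquad c_0\ne0 .
\end{equation}
This agrees with our earlier definition. Indeed, \eqref{c0} holds exactly when $u=-g/\kappa$ vanishes to order $k$ along the solution of the fast system through the point.

\begin{lemma}\label{local}
Let a singular orbit pass through a contact point of finite order $k$ at $t=0$. Then it has no other contact point for small $|t|$. For small $t<0$ we have $p<0$, and either $u>0$ throughout (\emph{fast entry}) or $u\equiv0$ (\emph{slow entry}). For small $t>0$ we have $u>0$ if $k$ is even, and $u\equiv0$ if $k$ is odd. Moreover $(-1)^kc_0>0$.
\end{lemma}

\begin{proof}
Almost everywhere $\dot u\in\{0,p\}$, so $|\dot W|\le C(|t|^{k-1}+|W|)$. Hence $W=O(|t|^k)$, and $p=c_0t^{k-1}+O(|t|^k)$ along the orbit. If $p$ were positive for $t<0$, we would get $u(t)<u(0)=0$, which is impossible. This fixes the sign of $c_0$. The remaining claims hold because $u$ increases where $p>0$ and does not increase where $p<0$.
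\end{proof}

A point of a singular orbit is called \emph{fast} if $u>0$ there. It is called \emph{slow} if $u=0$ and $p<0$ at all nearby points of the orbit. In both cases it is called \emph{ordinary}.

\begin{lemma}\label{nocontact}
Along a singular orbit with ordinary end points and no contact point, the transition of \eqref{N} is smooth in $(W,\omega,\ve)$ up to $\ve=0$. If the last point is slow, the final value of $u/\ve$ is smooth too, and equals $-1/p$ at $\ve=0$.
\end{lemma}

\begin{proof}
The orbit consists of a fast part followed by a slow part, one of which may be empty. If there is no slow part, the claim is clear. Otherwise, multiply \eqref{N} by $u$ and take as coordinates $t$ and a complete set $\xi$ of first integrals of the fast system. We obtain the SFS $\xi'=\ve\,\partial_u\xi$, $t'=u$, to which Proposition \ref{reg} applies.

Near a slow end, $u$ is smooth in all variables, including $t$, and vanishes at $\ve=0$. So $u/\ve$ is smooth and $\dot u=O(\ve)$. The identity $u\dot u=\ve+pu$ gives the limit of $u/\ve$.
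\end{proof}

\section{Geometric desingularization of a slow-fast system near a contact point}\label{sec:des}

Assume \eqref{H}. Let $\gamma$ be a singular orbit in $\U$ whose first point is slow. We allow $\gamma$ to be continued backwards along any regular arc, which may leave $\U$. Let $m^-$ be the resulting initial point, and assume that the level set $\Sigma^-$ of $a$ through $m^-$ is transverse to $\gamma$. For the final point $m^+$ we consider two cases.
\begin{itemize}
\item \emph{Slow exit.} The last point of $\gamma$ is slow, and $\gamma$ may again be continued along a regular arc. The section $\Sigma^+$ is the level set of $a$ through $m^+$, assumed transverse to $\gamma$.
\item \emph{Fast exit.} We have $m^+\in\U\setminus S$, and $\Sigma^+$ is the level set of $z$ through $m^+$.
\end{itemize}
For \eqref{Ak} one takes the orbit $\gamma$ that reaches the origin along $S\cap\{z>0\}$. Its exit is slow for odd $k$ and fast for even $k$.

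To describe differentiability we extend the three regions of \cite{JBR} to an iterated construction.

\begin{definition}[Resolvable function]\label{resolvable}
Let $D$ be a bounded set of points $(\omega,\ve)$ with $\ve>0$. A \emph{region} is a subset of $D$ together with a finite list of bounded functions on it, called its variables. Some variables are marked as \emph{small parameters}. We start from $D$, with variables $(\omega,\ve)$ and small parameter $\ve$, and we allow two operations.
\begin{enumerate}
\item \emph{Localization.} Cover the closure of the range of the variables by finitely many open sets, and pass to their preimages.
\item \emph{Blow-up of type $n\ge2$.} Choose a small parameter $e$ and smooth functions $c_2,\dots,c_n$ of the variables. Define $r>0$, $\bar c$ and $\bar e$ by
\[
 c_j=r^j\bar c_j,\qquad e=r^{2n-1}\bar e,\qquad |\bar c|^2+\bar e^2=1 .
\]
Add $r$, $\bar c$, $\bar e$ and $\bar e\,r^{n-1}\ln r$ to the variables, and mark $\bar e$ as a small parameter.
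\end{enumerate}
A function on $D$ is \emph{$k$-resolvable} if finitely many localizations and blow-ups of type at most $k$ produce a cover of $D$ by regions on each of which it is a smooth function of the variables. Smoothness is required on a neighborhood of the closure of their range.
\end{definition}

By performing the operations in succession, one sees that a smooth function of finitely many $k$-resolvable functions is $k$-resolvable. Likewise, a $k$-resolvable function $F(\hat\omega,\hat\ve)$ remains so if we substitute $k$-resolvable functions for $\hat\omega$ and a small parameter for $\hat\ve$. In our application the $c_j$ are the explicit quantities of Section \ref{sec:charts}.

\begin{theorem}[Transition map along contact points]\label{main}
Assume \eqref{H}, let $\U$ be small enough, and let $\gamma$ and $\Sigma^\pm$ be as above. Suppose that the contact points of $\gamma$ have order at most $k$, where $2\le k\le\infty$. Then there are coordinates $(B,Z)$ near $m^-$ in $\Sigma^-$ and $(\tilde B,\tilde Z)$ near $m^+$ in $\Sigma^+$, smooth in all variables up to $\ve=0$, in which the transition for small $\ve>0$ is
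\begin{equation}\label{Pi}
 \Pi(B,Z)=\Big(G(B,\ve),\ \phi(B,\ve)+Z\exp\Big(-\frac{A(B,\ve)}{\ve}\Big)\Big).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item The functions $G,\phi,A$ are tame, and $G(\cdot,\ve)$ is bi-Lipschitz uniformly in $\ve$. For a slow exit, $\phi\equiv0$.
\item Consider the singular orbit that starts at the point $(B,0)\in S\cap\Sigma^-$. Let $(G_0(B),\phi_0(B))$ be its end point and $I(B)<0$ its slow divergence integral. Then, uniformly in $B$,
\[
 |G-G_0|+|\phi-\phi_0|+|A+I|\le C\ve^{\alpha_k}.
\]
\item If $k<\infty$, then $G$, $\phi$ and $\ve\ln|\det D\Pi|=\ve\ln|\det\partial_BG|-A$ are $k$-resolvable.
\item For no $k$ can the exponent $\alpha_k$ be increased. For finite $k$ it is already optimal for the principal part of \eqref{Ak}.
\end{enumerate}
\end{theorem}

For the cusp, three regions suffice.

\begin{theorem}[The cusp]\label{cusp}
Consider \eqref{Ak} with $k=3$ and the orbit $\gamma$ through the origin. Fix $0<\mu_1<\mu_2$. The coordinate $B$ can be chosen so that, with $\mu=B\ve^{-2/5}$ and $\sigma=\ve|B|^{-5/2}$, the functions $G$ and $A$ are, near $(B,\ve)=0$, smooth functions of the following monomials:
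\begin{enumerate}
\item $\mu$, $\ve^{1/5}$ and $\ve^{2/5}\ln\ve$, in the region $|B|\le\mu_2\ve^{2/5}$;
\item $B^{1/2}$, $\sigma$ and $\sigma B\ln B$, in the region $B\ge\mu_1\ve^{2/5}$;
\item $|B|^{1/2}$, $\sigma^{1/3}$, $\sigma|B|\ln|B|$ and $\sigma^{1/3}\ln\sigma$, in the region $B\le-\mu_1\ve^{2/5}$.
\end{enumerate}
\end{theorem}

We do not claim that the powers multiplying the logarithms are the largest possible; see Remark \ref{flatcase} for a case where they improve.

\paragraph{Sketch of the proof.}
For $k=\infty$, Lemma \ref{lip} supplies all the estimates that we need. For finite $k$, Sections \ref{sec:charts}--\ref{sec:central} split the passage through one contact point into three transitions. Two of them are smooth in the blown-up parameters and one logarithm. The third is a transition of another family \eqref{N}, and is handled by induction in Section \ref{sec:ind}. The coordinates are constructed in Section \ref{sec:proof}, and optimality is proved in Section \ref{sec:opt}.

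\subsection{Blow-up and charts}\label{sec:charts}

Fix a family \eqref{N} and a singular orbit for $\omega=0$ with a contact point of finite order $k$ at the origin. We study the transition from $t=-s_0$ to $t=s_0$, with $s_0$ small. The initial state is described by $(u,y)$ if the entry is fast, and by $(u/\ve,y)$ if it is slow. It varies near its value on the singular orbit, which for $u/\ve$ is $-1/p$. We include its deviation from that value among the parameters $\omega$.

For a fast entry, let $(u_*(t),y_*(t))$ be the solution of the fast system with the given initial state. For a slow entry, let it be the constant $(0,y(-s_0))$. In both cases $y_*(0)=\dot y_*(0)=0$ when $\omega=0$. By \eqref{c0} and the implicit function theorem, the equation
\[
 (\partial_t^{k-2}p)(t_*,0,y_*(t_*),\omega)=0
\]
has a smooth solution $t_*(\omega)$ with $t_*(0)=0$. Put $c_k=u_*(t_*)$, which is zero for a slow entry.

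Now translate $t$ by $t_*$ and $y$ by $y_*(t_*)$. The two sections become $t=-s_-(\omega)$ and $t=s_+(\omega)$. Taylor's formula gives
\begin{equation}\label{taylor}
 p=c_*(t,\omega)\,t^{k-1}+\sum_{j=2}^{k-1}c_j\,t^{k-1-j}+u\,p_1+y\cdot p_2 ,
\end{equation}
with smooth coefficients and $c_*(0,0)=c_0$. The functions $c_2(\omega),\dots,c_k(\omega)$ vanish at $\omega=0$. We blow up the parameters by
\begin{equation}\label{blow}
 c_j=r^j\bar c_j\quad(2\le j\le k),\qquad \ve=r^{2k-1}\be,
\end{equation}
and we put $L=\be\,r^{k-1}\ln r$.

From now on $\omega,r,\bar c,\be$ are regarded as independent parameters. Here $\omega$ and $r\geq0$ are small, and $(\bar c,\be)$ ranges over a bounded set with $\be\ge0$. For large constants $M_\pm$ we use the charts
\[
 K_\en=\{-s_-\le t\le-M_-r\},\quad K_r=\{-M_-r\le t\le M_+r\},\quad K_\ex=\{M_+r\le t\le s_+\}.
\]

In $K_r$ we put $t=r\bar t$ and $(u,y)=r^k(\bar u,\bar y)$. Then
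\begin{equation}\label{central}
 \frac{d\bar u}{d\bar t}=\frac{\be}{\bar u}+P(\bar t)+r\,\bar p,\qquad
 \frac{d\bar y}{d\bar t}=r\,\bar u\,q,\qquad
 P(\bar t)=c_*(0,\omega)\,\bar t^{\,k-1}+\sum_{j=2}^{k-1}\bar c_j\,\bar t^{\,k-1-j},
\end{equation}
where $\bar p$ is smooth. This is again a family \eqref{N}, with small parameter $\be$.

\subsection{Analysis in the charts $K_\en$ and $K_\ex$}

In these two charts put $s=|t|$, $\chi=\operatorname{sign}t$ and $\rho=r/s$. We use the time $\theta$ defined by $d\theta=dt/s$, so that
\[
 \frac{ds}{d\theta}=\chi s,\qquad \frac{d\rho}{d\theta}=-\chi\rho,\qquad s\rho=r,\qquad \rho\le1/M_\pm .
\]
We call a chart fast or slow according to the behavior of the singular orbit on that side of the contact point; see Lemma \ref{local}.

\paragraph{A fast chart.}
Let $\xi(t,u,y)$ be the value at time $0$ of the solution of the fast system through $(t,u,y)$, and put $\xi=r^k\eta$. We claim that
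\[
 u=s^kU(s,\rho,\eta,\omega,\bar c)
\]
with $U$ smooth. To see this, rescale the fast system as in \eqref{central}, with $s$ in place of $r$ and $\rho^j\bar c_j$ in place of $\bar c_j$. Then $U$ is the first component, at time $\chi$, of the solution with value $\rho^k\eta$ at time $0$.

On $\rho=0$ the function $U$ does not depend on $\eta$ or $\bar c$. If also $s=0$ and $\omega=0$, it equals $c_0\chi^k/k>0$. So for small $s_0$ we have $U\ge c$ when $\eta$ is bounded and $\rho$ is small. From $\dot\xi=(\ve/u)\,\partial_u\xi$ we obtain
\begin{equation}\label{fastchart}
 \frac{d\eta}{d\theta}=\be\,\rho^{k-1}\,\frac{\partial_u\xi}{U}.
\end{equation}
If $K_\en$ is fast, the initial value is $\eta=(\bar c_k,0)$.

\paragraph{A slow chart.}
Put $u=\ve v/s^{k-1}$, $y=r^k\eta$ and $E=\be\rho^{2k-1}=\ve/s^{2k-1}$. Since $c_*\chi^{k-1}<0$, we obtain
\begin{equation}\label{slowchart}
 E\,\frac{dv}{d\theta}=\frac1v-|c_*|+\mathcal H,\qquad
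 \frac{d\eta}{d\theta}=\be\,\rho^{k-1}\,s\,v\,q,
\end{equation}
where
\begin{equation}\label{calH}
 \mathcal H=\sum_{j=2}^{k-1}\bar c_j\chi^{k-1-j}\rho^j+Ev\,\big((k-1)\chi+s\,p_1\big)+s\rho^k\,\eta\cdot p_2 .
\end{equation}
We take $s_0$ and $\omega$ so small that $3/4\le c_*/c_0\le4/3$, and we put $\V=[\,1/(2|c_0|),\,2/|c_0|\,]$. If $K_\en$ is slow, the initial values are $\eta=0$ and a smooth function $v(\omega)\in\V$.

\begin{lemma}\label{lateral}
Given $C_0$, let $M_\pm$ be large enough. A solution that enters $K_\en$ or $K_\ex$ with $|\eta|\le C_0$, and with $v\in\V$ if the chart is slow, crosses the chart and has the following properties.
\begin{enumerate}
\item In a slow chart, $v$ stays in $\V$.
\item $\eta$ changes by $O(\be)$. If $k\ge3$, its $y$-components change by $O(r\be)$.
\item The final state, $\eta$ or $(v,\eta)$, is a smooth function of the initial state and of $(\omega,r,\bar c,\be,L)$.
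\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\eta|\le C_0+1$ and $\rho$ is small. In a fast chart $U\ge c$. In a slow chart $dv/d\theta$ points into $\V$ at both ends of $\V$. In either case $|d\eta/d\theta|\le C\be\rho^{k-1}$. Since $\int\rho^{k-1}d\theta\le M_\pm^{1-k}$, the bound on $\eta$ persists, and $\eta$ changes by $O(\be)$.

The $y$-components of $d\eta/d\theta$ contain a further factor $s$. In \eqref{fastchart} this is because the $y$-components of $\partial_u\xi$ vanish at $t=0$. As $s\rho^{k-1}=r\rho^{k-2}$, item 2 follows. Item 3 is proved in Appendix \ref{app}.
\end{proof}

For $\be=0$, the singular orbit has constant $\eta$ in these charts, and $u=0$ in a slow chart.

\subsection{Analysis in the chart $K_r$}\label{sec:central}

Fix $M_-$ by Lemma \ref{lateral}. The state $(\bar u,\bar y)$ at $\bar t=-M_-$ is then bounded. We check that Lemma \ref{lateral} also applies on the exit side.

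\begin{lemma}\label{match}
There is a constant $C_0$ with the following property. If $M_+$ is large and then $r$ is small, the solutions of \eqref{central} with $\be>0$ satisfy $|\eta|\le C_0$ for $M_+-1\le\bar t\le M_+$. On that interval $\bar u\ge c$ if $k$ is even, and $v\in\V$ if $k$ is odd.
\end{lemma}

\begin{proof}
By Lemma \ref{lip}, on a bounded interval the solutions are bounded and are $O(r)$-close to those with $r=0$. For $r=0$ the variable $\bar y$ is constant.

Let $k$ be even and $r=0$. Then $c_0>0$ and $d\bar u/d\bar t\ge P$, so $\bar u\ge c\,\bar t^{\,k}$ for large $\bar t$. The first component of $\eta$ is $\bar u-\int_0^{\bar t}P$. Its derivative $\be/\bar u$ is integrable at infinity, so $\eta$ is bounded independently of $M_+$.

Let $k$ be odd. Then $P\to-\infty$, so $\bar u$ and $\eta=\bar y$ are bounded independently of $M_+$. Since $Ev=\rho^k\bar u$, formula \eqref{calH} gives $\mathcal H=O(\rho)$ whatever the value of $v$. Hence, from some fixed $\bar t$ on, a value $v\notin\V$ moves towards $\V$ with speed $|dv/d\theta|\ge c/E\ge c/\be$. At that fixed $\bar t$ we have $v\le C/\be$. So $v$ enters $\V$ within a bounded time, and it stays there.
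\end{proof}

\subsection{Composition of the local transitions}\label{sec:ind}

\begin{proposition}\label{induction}
Let $\gamma$ be a singular orbit of \eqref{N} for $\omega=0$, defined on $[t_0,t_1]$, with ordinary end points. Suppose that its contact points have order at most $k<\infty$. Then the transition $T(W,\omega,\ve)$ from $t_0$ to $t_1$ is $k$-resolvable, and
\begin{equation}\label{rate}
 |T(W,\omega,\ve)-T(W,\omega,0)|\le C\ve^{\alpha_k},
\end{equation}
for $(W,\omega,\ve)$ near $(\gamma(t_0),0,0)$ with $u>0$ and $\ve>0$.
\end{proposition}

\begin{proof}
Give a contact point of order $n$ the \emph{rank} $2n$ if its entry is fast, and $2n-1$ if its entry is slow. We argue by induction on the largest rank on $\gamma$, for all families \eqref{N} at once. If there is no contact point, Lemma \ref{nocontact} applies.

\emph{Reduction to one contact point.}
By Lemma \ref{local}, $\gamma$ has finitely many contact points. Cut it into short pieces around these points, separated, preceded and followed by pieces without contact points. By Lemma \ref{nocontact}, the latter pieces have smooth transitions, and they provide a smooth value of $u/\ve$ before each slow entry. Resolvability is preserved by composition, and so is \eqref{rate}, by \eqref{lipest}. Since $\alpha_n\ge\alpha_k$ for $n\le k$, it suffices to treat the situation of Section \ref{sec:charts}.

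\emph{The central transition.}
Perform the blow-up \eqref{blow} with $|\bar c|^2+\be^2=1$. For a slow entry we keep $\bar c_k=0$. In \eqref{central} write $\bar y=\bar y^{\,\mathrm{in}}+r\hat y$, where $\bar y^{\,\mathrm{in}}$ is the value at $\bar t=-M_-$ and is regarded as a parameter. In the variables $(\bar u,\hat y)$ we still have a family \eqref{N}. We examine its transition near each point of the compact half-sphere $\{\omega=0,\ r=0,\ \be\ge0\}$.

Near a point with $\be>0$, the variable $\bar u$ is bounded below. So the transition is smooth, and an estimate $O(\be^{\alpha_k})$ only asks for boundedness.

At a point with $\be=0$, the solutions converge to a singular orbit $\bar\gamma$ of \eqref{central}. Its end points are ordinary, by Lemmas \ref{lateral} and \ref{match}. Each of its contact points lies over a root of $P$, and its order is one more than the multiplicity of that root. There are two cases.
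\begin{itemize}
\item Suppose $(\bar c_2,\dots,\bar c_{k-1})\ne0$. The polynomial $P$ has no term of degree $k-2$ and is not a monomial, so it has no root of multiplicity $k-1$. All contact points of $\bar\gamma$ then have order less than $k$.
\item Otherwise $\bar c_k=\pm1$, so the original entry is fast and has rank $2k$. Now $P=c_0\bar t^{\,k-1}$, and the only possible contact point is at $\bar t=0$. For $\bar t<0$ the function $\bar u$ does not increase. If it stays positive there, then $\bar u(0)=\bar c_k\ne0$ and there is no contact point. If not, the entry at $\bar t=0$ is slow and has rank $2k-1$.
\end{itemize}
In both cases the rank has decreased. By induction, the central transition is $k$-resolvable and satisfies \eqref{rate} with $\be$ in place of $\ve$.

Finitely many of these neighborhoods cover the half-sphere. Together with item 3 of Lemma \ref{lateral}, this shows that $T$ is $k$-resolvable.

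\emph{The estimate.}
Compare the solution with the singular orbit obtained by setting $\be=0$ and keeping $(\omega,r,\bar c)$ fixed. At $\bar t=-M_-$ the two values of $(\bar u,\bar y)$ differ by $O(\be)$. By the above and \eqref{lipest}, at $\bar t=M_+$ the two values of $(\bar u,\hat y)$ differ by $O(\be^{\alpha_k})$. By Lemma \ref{lateral}, the final values of $\eta$ differ by $O(\be^{\alpha_k})$.

If $k$ is even, the final state is a smooth function of $\xi=r^k\eta$. The error is then $O(r^k\be^{\alpha_k})=O(\ve^{\alpha_k})$, because $(2k-1)\alpha_k=k$.

If $k$ is odd, the exit is slow, so the final $u$ is $O(\ve)$. The error in $y$ gains a factor $r$. Indeed, at $\bar t=-M_-$ the variable $\bar y$ equals the $y$-part of $\eta$ plus $r$ times a smooth function of $\eta$ and the fixed parameters. By item 2 of Lemma \ref{lateral}, its error there is $O(r\be)$. The chart $K_r$ adds $O(r\be^{\alpha_k})$, and $K_\ex$ adds $O(r\be)$. The error in $y$ is thus $O(r^{k+1}\be^{\alpha_k})$. This is $O(\ve^{\alpha_k})$, because
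\[
 k+1-(2k-1)\alpha_k=\frac{2k-4}{2k-3}\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{cusp}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}, except item 4]
Choose a time $t_0$ in the initial slow arc of $\gamma$, inside $\U$ and after $m^-$. For a slow exit, choose $t_1$ in the final slow arc, inside $\U$ and before $m^+$. For a fast exit, let $\{t=t_1\}$ be $\Sigma^+$. Then
\[
 \Pi=R^+\circ T\circ R^-,
\]
where $T$ is the transition of \eqref{N} from $t_0$ to $t_1$. The maps $R^\pm$ are smooth by Proposition \ref{reg}, and $R^+$ is the identity for a fast exit. As in Lemma \ref{nocontact}, on the image of $R^-$ we have $u=\ve(-1/p+O(\ve))\ge c\,\ve$. So $T$ is tame there.

On $\Sigma^+$ we start with the coordinates $(\tilde B,\tilde Z)=(b,z-\zeta^+(b,\ve))$ for a slow exit, and $(\tilde B,\tilde Z)=(y,u)$ for a fast exit.

\emph{Step 1: the divergence as a slow variable.}
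Add to \eqref{sfs} the equation
\[
 J'=\ve\operatorname{div}X_\ve .
\]
The extended system is an SFS, and the constructions in Propositions \ref{reg} and \ref{nf} commute with translations in $J$. The normal form therefore gains one $y$-component, equal to $J$ plus a smooth function of $(x,z,\ve)$. The functions $p$ and $q$ do not depend on this component, and the contact orders are unchanged. The $J$-component of $\beta$ has the form $J+\ve j(b,z,\ve)$ with $j$ smooth.

Let $(G,\phi,\J)(b,\ve)$ be the end point, in the coordinates $(\tilde B,\tilde Z,J)$, of the orbit that starts on $\Sigma^-$ at $(b,\zeta(b,\ve))$ with $J=0$. These functions are tame. Since $\operatorname{div}X_0=\partial_zg$, the corresponding singular orbit ends at $(G_0,\phi_0,I)$. Lemma \ref{lip} and, for finite $k$, Proposition \ref{induction} give
\begin{equation}\label{GJ}
 (G,\phi,\J)=(G_0,\phi_0,I)+O(\ve^{\alpha_k}).
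\end{equation}
For finite $k$, the three functions are $k$-resolvable. For a slow exit, $\phi$ is flat by item 2 of Proposition \ref{reg}.

The map $R^+\circ T$ is tame and uniformly Lipschitz. So by item 3 of Proposition \ref{reg}, the orbit from a general point $(b,z)$ with $J=0$ ends at
\begin{equation}\label{phase}
 (G,\phi,\J)(\beta,\ve)+(0,0,\ve j)+\text{flat},
\end{equation}
where $\beta=\beta(b,z,\ve)$ denotes the $b$-component.

\emph{Step 2: invertibility of $G$.}
By \eqref{lipest}, the derivative of $W(t)$ with respect to $W(t_0)$ is bounded by a constant that depends only on $p$ and $q$. From $\dot y=uq$ we get
\[
 \frac{\partial y(t_1)}{\partial (u,y)(t_0)}=(0,\mathrm{Id})+O(t_1-t_0).
\]
We take $\U$ so small that the error has norm at most $1/2$.

At $t_0$ we have $\partial_bu=O(\ve)$. For a slow exit the same holds at $t_1$, by Lemma \ref{nocontact} applied to a short final piece. For $\ve=0$, the maps $R^\pm$ restricted to $S$ are transitions along regular arcs, hence diffeomorphisms. It follows that
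\[
 \partial_bG=L^+(\mathrm{Id}+\mathcal E)L^-,\qquad \|\mathcal E\|\le\tfrac23,
\]
on a small ball and for small $\ve$, with constant invertible matrices $L^\pm$. Thus $G(\cdot,\ve)$ is uniformly bi-Lipschitz. Its image contains a fixed ball around $\tilde B(m^+)$, and its inverse is tame.

\emph{Step 3: the coordinates.}
On $\Sigma^-$ define
\[
 B=G^{-1}(\tilde B\circ\Pi),\qquad w=z-\zeta(b,\ve).
\]
By \eqref{phase}, $B-\beta$ is flat. So $(B,w)$ are coordinates that are smooth up to $\ve=0$, and $B=b$ on $w=0$. In these coordinates
\[
 \Pi(B,w)=\big(G(B,\ve),\Theta(B,w,\ve)\big),
\]
where $\Theta(B,0,\ve)=\phi(B,\ve)$ and $\Theta-\phi$ is flat.

By Liouville's formula, $|\det D\Pi|$ equals $\exp(J/\ve)$ times the ratio of the flux densities of $X_\ve$ through $\Sigma^-$ and $\Sigma^+$. The density on $\Sigma^-$ is $\ve$ times a smooth positive function. The density on $\Sigma^+$ is $\ve^{1-\iota}n_+$ with $n_+$ smooth and positive, where $\iota=0$ for a slow exit and $\iota=1$ for a fast exit. By \eqref{phase}, $J-\J(B,\ve)$ is $\ve$ times a smooth function. Also $n_+(\Pi)/n_+(G,\phi)=1+\text{flat}$. Hence
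\[
 |\partial_w\Theta|=D(B,w,\ve)\exp\big(-A(B,\ve)/\ve\big),
\]
where $D$ is smooth and positive up to $\ve=0$, and
\begin{equation}\label{A}
 A=-\J-\iota\,\ve\ln\ve+\ve\ln n_+(G,\phi,\ve)+\ve\ln|\det\partial_BG| .
\end{equation}
Put $Z=\pm\int_0^wD\,dw$, with the sign of $\partial_w\Theta$. This gives \eqref{Pi}. For a slow exit, replace $\tilde Z$ by $\tilde Z-\phi(G^{-1}(\tilde B),\ve)$. This change is flat, and it makes $\phi$ vanish.

Items 1 and 2 now follow from Step 2, \eqref{GJ} and \eqref{A}. Item 3 follows from \eqref{A}, since $\ve\ln\ve$ is resolved by a blow-up of type $2$ with $c_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
The orbit $\gamma$ has a single contact point, of order $3$, with slow entry. All components of $\omega$, and hence $c_2$, are smooth functions of $(B,\ve)$. For $\ve=0$ we have $p=-(3z^2+b)/\kappa$ on $S$. So $\partial_yp(0)\ne0$, and therefore $\partial_Bc_2\ne0$. We take $-c_2$ as the new coordinate $B$.

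In the first region choose $r=\ve^{1/5}$, so that $\be=1$ and $\bar c_2=-\mu$. The central transition is then smooth. In the other two regions choose $r=|B|^{1/2}$, so that $\be=\sigma$ and, at $\omega=0$,
\[
 P=c_0\bar t^{\,2}-\operatorname{sign}B,\qquad c_0<0 .
\]
For $B>0$ there is no root, and the central transition is smooth by Lemma \ref{nocontact}. For $B<0$ the central singular orbit meets the first root with slow entry, and it passes the second root with $\bar u>0$. So it has one contact point, of order $2$. The blow-up at that point is simply $\sigma=r_2^3$. It adds the variables $\sigma^{1/3}$ and $\sigma^{1/3}\ln\sigma$, and its own central transition is smooth.

Let $\mathcal A$ be the algebra of smooth functions of the monomials listed for the region. By Lemma \ref{lateral}, the final values of $(v,\eta)$ belong to $\mathcal A$. At the exit, the translated coordinate $y$ is $r^3\eta$, and $u=\ve v/s_+^2$. Hence $G$ and $\J$ are sums of a smooth function of $(B,\ve)$ and an element of $r^3\mathcal A$. The vector field $r^2\partial_B$ equals $\partial_\mu$ in the first region and $|B|\partial_B$ in the others, and it maps $\mathcal A$ into itself. Thus $\partial_BG\in\mathcal A$, and \eqref{A} gives $A\in\mathcal A$.
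\end{proof}

\begin{remark}\label{flatcase}
Suppose that $f_2$ is flat at the origin, as in the normal form used in \cite{JBR}. Then the $y$-coordinate of the unextended system can be chosen so that its $q$ is flat at the origin. Substitute $B=-r^2\bar c_2$ and $\ve=r^5\be$ in this function. The corresponding component of $d\eta/d\theta$ in \eqref{slowchart} is then flat along $s=0$, and nothing depends on the $J$-component of $\eta$. Each step of Lemma \ref{saddle} preserves these two properties, so the flow of the field $\mathcal N$ found there is a translation in $J$.

Consequently $\ln r$ does not occur in $G$. It enters $A$ only through $r^3L=\ve\ln r$, multiplied by a smooth function of the other monomials. This recovers the logarithms $\ve\ln\ve$ and $\ve\ln|B|$ of \cite{JBR}.
\end{remark}

\subsection{Optimality}\label{sec:opt}

\begin{proof}[Proof of item 4 of Theorem \ref{main}]
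The limits $G_0,\phi_0,I$ are Lipschitz by \eqref{lipest}. So an estimate as in item 2, with an exponent less than $1$, implies the same estimate for $\Pi$ and for $\ve\ln|\det D\Pi|$ in any smooth coordinates. It therefore suffices to give examples in coordinates of our choice. Consider
\[
 a'=\ve,\qquad z'=-(a+\psi(z)),\qquad |\psi(z)|\le C|z|^n .
\]
Here $u=a+\psi$, $p=-\psi'(-t)$ and $\dot a=\ve/u$. Since $u>0$, the function $a(t)$ increases and $a(0)>0$. With $r=\ve^{1/(2n-1)}$ we get
\[
 a(r)\ge\frac{\ve r}{a(r)+Cr^n},
\]
and hence
\begin{equation}\label{lower}
 a(t)\ge c\,r^n=c\,\ve^{n/(2n-1)}\qquad(t\ge r).
\end{equation}

\emph{Even or infinite $k$.}
For even $k$ take $\psi=z^k$, which is the principal part at $b=0$. The singular orbit leaves along the fiber $a=0$, so \eqref{lower} gives $\phi-\phi_0\ge c\,\ve^{\alpha_k}$. For $k=\infty$ take $\psi=\exp(-z^{-2})$. Then \eqref{lower} holds for every $n$, which excludes every exponent greater than $1/2$.

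\emph{Odd $k$.}
Put $n=k-1$ and $\psi=z^n(z+h)$, with $h>0$ small and fixed. After translations in $z$ and $a$, this is the principal part of \eqref{Ak} at a small value of $b$. The singular orbit jumps at $a=0$ from $z=0$ to $z=-h$. Let $\Delta$ be the value of $a$ at $t=h/2$. By \eqref{rate} and \eqref{lower}, $\Delta\asymp\ve^{\alpha_k}$.

The three charts at the contact point $z=0$, which has order $n$, give
\[
 u\asymp\ve(|t|+r)^{1-n}\quad(t_0\le t\le0),\qquad u\asymp(t+r)^n\quad(0\le t\le h/2).
\]
We have $\dot J=p\,\ve/u=p\dot u-p^2$, with $p=O(|t|^{n-1})$ and $\dot p=O(|t|^{n-2})$. An integration by parts yields
\[
 \int_{t_0}^0\dot J\,dt=-\int_{t_0}^0p^2\,dt-\int_{t_0}^0\dot p\,u\,dt+O(\ve)=-\int_{t_0}^0p^2\,dt+O(\ve|\ln\ve|).
\]
Directly from the second bound on $u$, we also have $\int_0^{h/2}\dot J\,dt=O(\ve|\ln\ve|)$.

After $t=h/2$, Proposition \ref{reg} applies. Up to $O(\ve)$, the remaining increment of $J$ is the slow divergence integral along the lower branch, taken from $a=\Delta$ instead of $a=0$. Since $\psi'(-h)=h^n$ and $\Delta^2=O(\ve)$, formula \eqref{A} gives
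\begin{equation}\label{sharp}
 A+I=-h^{k-1}\Delta+O(\ve|\ln\ve|),\qquad \Delta\asymp\ve^{\alpha_k}.
\end{equation}
This proves the claim.
\end{proof}

\begin{remark}[The folded side of the cusp]
Take $k=3$ and fix $B<0$. By \eqref{sharp}, the contraction exponent differs from its limit by a quantity of exact order $\ve^{2/3}=(\ve^{1/5})^{10/3}$. It is therefore not a $\C^4$ function of $\ve^{1/5}$. For fixed $B$, all the monomials in item 4 of \cite[Theorem 3.1]{JBR} are smooth in $\ve^{1/5}$. So that item fails even for the principal part, and $\sigma^{1/3}$ cannot be replaced by $\sigma$ in Theorem \ref{cusp}.
\end{remark}

\begin{remark}[The slow component and the formal normal form]
Consider the cusp system
\[
 a'=\ve,\qquad b'=\ve z,\qquad z'=-(z^3+bz+a).
\]
In the proof of Proposition \ref{nf} we may start from $y=b-za$. Then $q_1=a$, and so $q(0)=1$. The singular transition $y\mapsto y+\int uq\,dt$ is the identity for $B\ge0$. For $B<0$, system \eqref{central} shows that it differs from the identity by $r^4\int\bar u\,q\,d\bar t\asymp B^2$. Hence $G_0$ has no second-order Taylor expansion at $B=0$. In particular, no $\C^2$ coordinates bring it to the form $B+h$ of \eqref{old}.

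The same system is not formally equivalent to its principal part. A formal first integral $Y_0+\ve Y_1+\cdots$ must satisfy
\[
 \partial_zY_0=0,\qquad \partial_aY_0+z\,\partial_bY_0=(z^3+bz+a)\,\partial_zY_1 .
\]
Setting $a=b=0$ gives $dY_0(0)=0$. The principal part, however, has the first integrals $b$ and $\ve$, whose differentials are independent. Thus the formal normal form, as quoted in \cite[Theorem 2.1]{JBR}, does not hold for the perturbation $\ve z\,\partial_b$.
\end{remark}

\appendix

\section{Normal form and transition in the entry and exit charts}\label{app}

Here we prove item 3 of Lemma \ref{lateral}. Put $n=k-1$, so that $L=\be r^n\ln r$. We write $\varpi$ for all parameters other than $r$, including $\be$ and the position $s_\pm$ of the outer section.

\subsection{Normal form}

The method in the next lemma is standard for resonant saddles; compare \cite{DS} and \cite[Appendix C]{JBR}. The splitting of $F_j$ is a finite-order form of the partition lemma of \cite{JBR}.

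\begin{lemma}\label{saddle}
Let $n\ge1$, and consider solutions of
\[
 \frac{ds}{d\theta}=\chi s,\qquad \frac{d\rho}{d\theta}=-\chi\rho,\qquad
 \frac{d\eta}{d\theta}=\be\rho^nF(s,\rho,\eta,\varpi)
\]
along which $\eta$ stays in a compact set. For every $\ell$ there is an $\ell'$ with the following property. If $F$ is $\C^{\ell'}$, the transition between $\{s=s_\pm\}$ and $\{\rho=\rho_0\}$ on the level $s\rho=r$ is, for small $r$, a $\C^\ell$ function of $(\eta,\varpi,r,L)$.
\end{lemma}

\begin{proof}
Cut off $F$ for large $\eta$. By induction on $j\ge1$, we bring the last equation to the form
\begin{equation}\label{stage}
 \frac{d\eta}{d\theta}=\be\big(r^n\mathcal N(r,\eta)+r^jF_j(s,\rho,\eta)\big),
 \qquad F_j\text{ divisible by }\rho^{n-j}\text{ if }j<n .
\end{equation}
We omit $\varpi$ from the notation. Each step costs finitely many derivatives.

For $j=1$, conjugate by the flow from $\rho=0$ of the regular equation
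\[
 \frac{d\eta}{d\rho}=-\chi\,\be\,\rho^{n-1}F(0,\rho,\eta).
\]
The new right-hand side is divisible by $\be s\rho^n$. This is \eqref{stage} with $\mathcal N=0$.

Suppose that \eqref{stage} holds for some $j$. Put $\mathcal D=\chi(s\partial_s-\rho\partial_\rho)$ and
\[
 h=\chi\int_0^1\big(F_j(\vartheta s,0,\eta)-F_j(0,\vartheta\rho,\eta)\big)\frac{d\vartheta}{\vartheta}.
\]
The function $F_j-F_j(0,0,\eta)-\mathcal Dh$ vanishes on $s=0$ and on $\rho=0$, so it equals $r\tilde F$ for some $\tilde F$. For small $r$, the map $\hat\eta=\eta-\be r^jh$ is a change of coordinates, and
\[
 \frac{d\hat\eta}{d\theta}=\be\Big(r^n\mathcal N+r^jF_j(0,0,\eta)+r^{j+1}\tilde F-r^j\,\partial_\eta h\,\frac{d\eta}{d\theta}\Big).
\]
Here $d\eta/d\theta$ is divisible by $r$. If $j<n$, then $F_j(0,0,\eta)=0$, the function $h$ is divisible by $\rho^{n-j}$, and $\tilde F$ is divisible by $\rho^{n-j-1}$. If $j\ge n$, we add $r^{j-n}F_j(0,0,\cdot)$ to $\mathcal N$. Replacing $\eta$ by $\hat\eta$ in $r^n\mathcal N$ produces a term divisible by $r^{n+j}$. This gives \eqref{stage} for $j+1$.

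Stop at some $j>\ell+1$. The transit time is $\theta_*=\ln(s_\pm\rho_0/r)$. Rescale it to $1$, so that the equation has right-hand side
\[
 \big(\be r^n\ln(s_\pm\rho_0)-L\big)\,\mathcal N(r,\eta)+\be\,r^j\theta_*\,F_j(s,\rho,\eta).
\]
Regard $L$ as an independent parameter. At a fixed rescaled time, the $i$-th derivatives of $s$, $\rho$ and $\theta_*$ with respect to $r$ are $O(r^{-i})$ for $i\geq1$. So the second term extends as a $\C^\ell$ function to $r=0$. The time-one map is therefore $\C^\ell$ in $(\eta,\varpi,r,L)$. On the two sections, the changes of coordinates are $\C^\ell$ in $(\eta,\varpi,r)$.
\end{proof}

\subsection{From finite to infinite differentiability}

\begin{lemma}\label{borel}
Include the initial data in $\varpi$. Let $T(r,\varpi)$ be smooth for $r>0$. Suppose that for every $\ell$ we have $T=\Phi_\ell(r,L,\varpi)$ for small $r$, with $\Phi_\ell$ of class $\C^\ell$. Then $T$ is a smooth function of $(r,L,\varpi)$.
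\end{lemma}

\begin{proof}
For $\be>0$, the functions $r^iL^j=\be^jr^{i+nj}(\ln r)^j$ have pairwise distinct orders as $r\to0$. So the coefficient of $r^iL^j$ in the Taylor expansion of $\Phi_\ell$ at $r=L=0$ is determined by $T$ once $\ell$ is large. By continuity this holds also at $\be=0$. These coefficients are therefore smooth in $\varpi$.

By Borel's lemma they are the Taylor coefficients of a smooth function $\Phi(r,L,\varpi)$. The difference $\Phi_\ell-\Phi$ vanishes at $r=L=0$ to an order that tends to infinity with $\ell$. Hence $T-\Phi(r,\be r^n\ln r,\varpi)$ is $O(r^\infty)$ together with all its derivatives. It is thus a smooth function of $(r,\varpi)$, which we add to $\Phi$.
\end{proof}

\subsection{Transition}

We use the invariant manifold and stable foliation theorem in the following form.

\begin{theorem}[\cite{Fen,HPS}]\label{fenichel}
Let $x'=\delta F(x,v,\delta)$, $v'=H(x,v,\delta)$ be a smooth system, with $x$ in a torus and $v$ in a compact interval $\V$. Suppose that for $\delta=0$ we have $\partial_vH<0$, and that $H(x,\cdot,0)$ has a zero in the interior of $\V$ for each $x$. Then there is a $c>0$ such that, for each $\ell'$ and all small $\delta>0$, the following hold.
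\begin{enumerate}
\item There is an invariant $\C^{\ell'}$ graph $v=V(x)$, with derivative bounded uniformly in $\delta$.
\item There is a $\C^{\ell'}$ map $\pi(x,v)$ that sends solutions to solutions of $x'=\delta F(x,V(x),\delta)$. Each solution approaches the corresponding solution on the graph at the rate $\exp(-c\tau)$, where $\tau$ is the time.
\item The functions $(\pi,\,v-V(x))$ are $\C^{\ell'}$ coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of item 3 of Lemma \ref{lateral}]
For a fast chart, apply Lemmas \ref{saddle} and \ref{borel} to \eqref{fastchart}.

Consider a slow chart. It contains no contact point, so for $r>0$ the transition is smooth up to $\be=0$ by Lemma \ref{nocontact}. By Lemma \ref{borel}, it suffices to prove the claim in class $\C^\ell$ for each $\ell$.

For any fixed $\delta>0$, the part $\delta\le\rho\le1/M_\pm$ of the chart is a bounded stretch of \eqref{central} without contact points. Its transition is smooth in $(v,\eta)$ and in all parameters, again by Lemma \ref{nocontact}. So we may assume $\rho\le\delta$, with $\delta$ depending on $\ell$.

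Multiply the system by $E$ and put $\rho=\delta\hat\rho$. The result has the form of Theorem \ref{fenichel}, with $x=(s,\hat\rho,\varpi,\eta)$ and $H=1/v-|c_*|$ at $\delta=0$. Modify it outside the relevant box to make it periodic in $x$. We do so in such a way that the equations for $(s,\hat\rho,\varpi)$ remain independent of $(\eta,v)$.

These equations have Lipschitz constant $O(\delta)$, so two distinct solutions of them cannot approach each other at the rate $\exp(-c\tau)$. Hence $\pi$ preserves $s$, $\rho$ and $\varpi$. By \eqref{slowchart}, the $\eta$-component $\hat\eta$ of $\pi$ solves an equation of the form in Lemma \ref{saddle}, with $F$ of class $\C^{\ell'}$. Its final value is therefore $\C^\ell$ in the initial state and in $(\varpi,r,L)$.

It remains to treat $w=v-V$. It satisfies $E\,dw/d\theta=-\Lambda w$ with $\Lambda\ge c$. During the unit of time spent nearest to $s=s_\pm$ we have $E\le C\ve$. So the final value of $w$ is $O(\exp(-c/\ve))$.

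In the chart we have $u\ge c\,\ve$, $r\ge c\,\ve$ and $\be\ge\ve$. By Lemma \ref{lip}, the derivatives of the final $w$ up to order $\ell'$ are therefore bounded by powers of $1/\ve$. By \eqref{interp}, those of order less than $\ell'$ are $O(\ve^\infty)$. Since $\ve=r^{2k-1}\be$, the final $w$ extends by zero to $\{r\be=0\}$ as a $\C^\ell$ function, provided $\ell'>\ell$. Finally, $(v,\eta)$ is a $\C^{\ell'}$ function of $(\hat\eta,w)$ and the parameters. This completes the proof.
\end{proof}

\end{document}
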